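\documentclass[10pt]{amsart}
\usepackage{amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\essosc}{ess\,osc}
\newcommand{\R}{\mathbf{R}}
\newcommand{\e}{\varepsilon}

\title[A short proof of Harnack's inequality]{A short proof of Harnack's
inequality for parabolic De Giorgi classes in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Harnack inequality of Kinnunen, Marola, Miranda
and Paronetto for parabolic De Giorgi classes on doubling metric measure spaces
with a Poincar\'e inequality. Local boundedness and expansion of positivity are
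both obtained by comparing a function with its spatial means. The Poincar\'e
inequality is used just as it is assumed. No Sobolev embedding,
self-improvement theorem, isoperimetric lemma or clustering lemma is needed.
\end{abstract}

\maketitle

{\Small
{\it MSC:} 30L99, 31E05, 35B65, 35K05.
{\it Keywords:} De Giorgi class; expansion of positivity; Harnack inequality;
metric measure space; Poincar\'e inequality.
}

\section{Introduction}

This paper concerns functions that obey the energy estimates of the heat
equation
\[
\partial_t u-\Delta u=0
\]
on a complete metric space with a doubling measure and a weak
$(1,2)$-Poincar\'e inequality. These functions form the parabolic De Giorgi
classes of order $2$. Kinnunen, Marola, Miranda and
Paronetto~\cite[Theorem~5.7]{KMMP} proved that the nonnegative ones satisfy
\[
u(x_0,t_0)\le c_1\essinf_{B_\rho(x_0)}u(\cdot,t_0+c_2\rho^2).
\]
Our aim is a simpler proof of this result; see Theorem~\ref{harnack}. We keep
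the assumptions on the space, the size of the reference cylinder and the whole
range $0<c_2\le1$. We also obtain H\"older continuity and the strong maximum
principle.

For elliptic De Giorgi classes the Harnack inequality is due to
DiBenedetto--Trudinger~\cite{DT}, and in metric spaces to
Kinnunen--Shanmugalingam~\cite{KSh}. The parabolic classes in $\R^n$ were
introduced in~\cite{LSU}. Their Harnack inequality was studied by
Wang~\cite{Wang}, who used the Krylov--Safonov covering argument, and by
DiBenedetto~\cite{DiB} and Gianazza--Vespri~\cite{GV}. Liao~\cite{Liao} derived
a weak Harnack inequality from the clustering lemma of~\cite{DGV}. Streamlined
proofs for Euclidean model equations, following De Giorgi and Landis, are
collected by D\"uzg\"un--Mosconi--Vespri~\cite{DMV}. In metric spaces, see also
Masson--Siljander~\cite{MS} for H\"older continuity and quasiminimizers, and
Elenius--Kinnunen~\cite{EK} and Elenius~\cite{El} for recent Harnack
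inequalities for doubly nonlinear equations.

Proofs by De Giorgi's method usually share the following core. A parabolic
Sobolev inequality and a superlinear recursion turn smallness in measure into a
pointwise bound. Smallness in measure is obtained by propagating a level set in
time and then shrinking it with De Giorgi's isoperimetric lemma. In metric
spaces the first part calls for the Sobolev embedding~\cite{HK}, and the second
is carried out in \cite{KMMP} with the Keith--Zhong theorem~\cite{KZ}. The
proof in \cite{KMMP} also needs a metric version of the clustering lemma.

We replace this core by one observation, used twice. The supremum term of the
energy estimate bounds the spatial means of a function. The gradient term,
through the Poincar\'e inequality, bounds the distance of the function from
these means. Hence the function can exceed the bound for its means only by a
small amount on average.

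Applied to $(u-k)_+$ and to means over small balls, this gives local
boundedness after summing a geometric series. Applied to
\[
v=\frac1n\sum_{j=1}^n(1-2^ju)_+^2
\]
and to a single ball, it gives the expansion of positivity. Indeed, the means
of $v$ stay away from $1$ uniformly in $n$, while its energy is $O(1/n)$. One
chain of balls along a paraboloid then reaches the required ball at exactly the
required time. The only outside results we use are the Lebesgue differentiation
theorem and the elementary calculus of upper gradients.

Several ingredients have known sources. Lemma~\ref{means} is a
pseudo-Poincar\'e inequality, see Saloff-Coste~\cite{SC}, and its proof is the
usual telescoping argument, see~\cite{HK}. Raising the level by an integral
average while the balls shrink to a point is an idea of
Kilpel\"ainen--Mal\'y~\cite{KM}. The function $v$ is a truncated and normalized
form of $\log(1/u)$, whose spatial means were used by Nash~\cite{Nash} and
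Moser~\cite{Moser}. Logarithmic gradient bounds in De Giorgi classes were
obtained, by integration over the levels, by DiBenedetto--Gianazza~\cite{DG}
and by Liao~\cite{Liao}, who applied them to H\"older continuity. Our bound for
the means of $v$ adapts the time propagation argument of~\cite{LSU}. The choice
of a point by a weighted maximum, followed by repeated expansion of positivity,
comes from Krylov--Safonov~\cite{KS} and DiBenedetto~\cite{DiB} and is also
used in~\cite{KMMP}. What we contribute is the way these ideas are combined in
Theorem~\ref{bounded} and Proposition~\ref{expansion}, which makes the core
described above unnecessary.

Section~\ref{secPrel} describes the setting and proves the lemma on means.
Section~\ref{secDG} contains the definition of the classes and the two energy
estimates that we need. Local boundedness is proved in Section~\ref{secBdd},
and the Harnack inequality in Section~\ref{secHarnack}.

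\section{Preliminaries}\label{secPrel}

Let $(X,d)$ be a complete metric space and let $\mu$ be a Borel measure with
\[
0<\mu(B_{2r}(x))\le c_d\,\mu(B_r(x))<\infty
\]
for all open balls $B_r(x)$. We may assume $c_d\ge2$. With $N=\log_2c_d$,
iteration gives
\begin{equation}\label{doubling}
\mu(B_R(x))\le c_d^2\,(R/r)^N\mu(B_r(y)),\qquad y\in B_R(x),\quad 0<r\le R.
\end{equation}
Closed bounded subsets of $X$ are compact. The Lebesgue differentiation theorem
holds for every doubling measure, see \cite[Chapter~1]{Hei}.

For an open set $\Omega\subset X$, we denote the Newtonian space by
$N^{1,2}(\Omega)$ and the minimal $2$-weak upper gradient of $f$ by $g_f$. The
following rules hold almost everywhere, see \cite[Chapter~2]{BB}:
\begin{equation}\label{rules}
g_{af+b}=|a|g_f,\quad g_{f_1+f_2}\le g_{f_1}+g_{f_2},\quad
g_{(f-k)_-}=g_f\chi_{\{f<k\}},\quad g_{f^2}\le2|f|g_f.
\end{equation}
Here $a,b,k\in\R$, $(f-k)_-=(k-f)_+$, and $f$ is bounded in the last rule.

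We assume that $X$ supports a weak $(1,2)$-Poincar\'e inequality with constants
$C_P>0$ and $\Lambda\ge1$. Writing
\[
A_rf(x)=\fint_{B_r(x)}f\,d\mu=\frac1{\mu(B_r(x))}\int_{B_r(x)}f\,d\mu,
\]
we use it in the standard local form
\begin{equation}\label{poincare}
\fint_{B_r(x)}|f-A_rf(x)|\,d\mu
\le C_P\,r\Big(\fint_{B_{\Lambda r}(x)}g_f^2\,d\mu\Big)^{1/2}
\end{equation}
for open $\Omega\subset X$, $f\in N^{1,2}_{\rm loc}(\Omega)$ and
$B_{\Lambda r}(x)\Subset\Omega$; see \cite[Chapter~4]{BB}.

\begin{lemma}\label{means}
If $f\in N^{1,2}(B_{2r}(x_0))$ and $0<\sigma\le r/\Lambda$, then
\[
\|f-A_\sigma f\|_{L^2(B_r(x_0))}
\le 2c_d^{3/2}C_P\,\sigma\,\|g_f\|_{L^2(B_{2r}(x_0))}.
\]
\end{lemma}

\begin{proof}
For $x\in B_r(x_0)$, doubling and \eqref{poincare} give
\begin{align*}
|A_{\sigma/2}f(x)-A_\sigma f(x)|^2
&\le c_d^2C_P^2\sigma^2\fint_{B_{\Lambda\sigma}(x)}g_f^2\,d\mu\\
&\le c_d^3C_P^2\sigma^2\int_{B_{\Lambda\sigma}(x)}
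\frac{g_f(y)^2}{\mu(B_{\Lambda\sigma}(y))}\,d\mu(y),
\end{align*}
because $B_{\Lambda\sigma}(y)\subset B_{2\Lambda\sigma}(x)$ in the last
integral. Integrating in $x$ and using Fubini's theorem, we get
\[
\|A_{\sigma/2}f-A_\sigma f\|_{L^2(B_r(x_0))}
\le c_d^{3/2}C_P\,\sigma\,\|g_f\|_{L^2(B_{2r}(x_0))}.
\]
Add these estimates for the radii $2^{-j}\sigma$, $j\ge0$. Since
$A_{2^{-j}\sigma}f\to f$ almost everywhere, Fatou's lemma gives the claim.
\end{proof}

\section{Parabolic De Giorgi classes and energy estimates}\label{secDG}

Let $\Omega\subset X$ be open, $\Omega_T=\Omega\times(0,T)$ and
$\nu=\mu\otimes\mathcal L^1$. We call a cylinder $B_R(x)\times(s,t]$
\emph{admissible} if it is compactly contained in $\Omega_T$ and
$0<t-s\le T/2$. Upper gradients and the means $A_r$ are taken in the space
variable.

\begin{definition}\label{defDG}
The class $DG(\Omega,T,\gamma)$ consists of the functions
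\[
u\in C([0,T];L^2_{\rm loc}(\Omega))\cap
L^2_{\rm loc}(0,T;N^{1,2}_{\rm loc}(\Omega))
\]
whose truncations $w=(u-k)_\pm$, $k\in\R$, satisfy
\begin{multline}\label{energy}
\sup_{\tau<t'<t}\int_{B_r(x)}w^2(\cdot,t')\,d\mu
+\int_{B_r(x)\times(\tau,t)}g_w^2\,d\nu\\
\le\alpha\int_{B_R(x)}w^2(\cdot,s)\,d\mu
+\Big(1+\frac{1-\alpha}\theta\Big)\frac\gamma{(R-r)^2}\int_Qw^2\,d\nu
\end{multline}
for all admissible $Q=B_R(x)\times(s,t]$, all $0<r<R$ and all
$\alpha\in[0,1]$. Here $\theta=(t-s)/R^2$ and $\tau=s+\theta(R-r)^2$.
\end{definition}

\begin{remark}
In \cite[Definition~3.1]{KMMP}, \eqref{energy} is required whenever
$B_R(x)\times(t_0-\theta R^2,t_0+\theta R^2)\subset\Omega_T$ for some
$t_0\in[s,t]\subset(0,T)$. An admissible cylinder has this property, with $t_0$
the point of $[s,t]$ nearest to $T/2$. Thus Definition~\ref{defDG} includes
every function of the class in \cite{KMMP}.
\end{remark}

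We need only two cases of \eqref{energy}. If $\theta\le1$, the choice
$\alpha=0$, $r=R/2$ gives $\tau=s+(t-s)/4$ and
\begin{equation}\label{E1}
\sup_{\tau<t'\le t}\int_{B_{R/2}}w^2(\cdot,t')\,d\mu
+\int_{B_{R/2}\times(\tau,t)}g_w^2\,d\nu
\le8\gamma\,\mu(B_R)\fint_Qw^2\,d\nu.
\end{equation}
The choice $\alpha=1$ gives
\begin{equation}\label{E2}
\int_{B_r}w^2(\cdot,t)\,d\mu
\le\int_{B_R}w^2(\cdot,s)\,d\mu+\frac\gamma{(R-r)^2}\int_Qw^2\,d\nu.
\end{equation}
In both cases the endpoint $t$ is reached by continuity in $L^2_{\rm loc}$.
Both estimates remain true for constant multiples of $w$.

The class is invariant under $u\mapsto au+b$ for $a,b\in\R$. It grows with
$\gamma$, so we may assume $\gamma\ge1$. The \emph{data} are $c_d$, $C_P$,
$\Lambda$ and $\gamma$, and $C$ denotes constants depending only on the data.

\section{Parabolic De Giorgi classes and local boundedness}\label{secBdd}

For $z=(x,t)$ we write
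\[
Q_r(z)=B_r(x)\times(t-r^2,t],\qquad U_r(z)=B_r(x)\times(t-r^2,t+r^2).
\]
The sets $U_r(z)$ are the balls of the metric
\[
d_*((x,t),(y,s))=\max\{d(x,y),|t-s|^{1/2}\},
\]
for which $\nu$ is doubling. Hence almost every $z\in\Omega_T$ is a Lebesgue
point of $u$, that is, $\fint_{U_r(z)}|u-u(z)|\,d\nu\to0$ as $r\to0$. The same
limit then holds with $Q_r(z)$, which is half of $U_r(z)$.

\begin{theorem}\label{bounded}
Let $u\in DG(\Omega,T,\gamma)$ and $k\in\R$. If $z$ is a Lebesgue point of $u$
and $Q_r(z)$ is admissible, then
\begin{equation}\label{sup}
(u(z)-k)_\pm^2\le C\fint_{Q_r(z)}(u-k)_\pm^2\,d\nu.
\end{equation}
In particular, $u\in L^\infty_{\rm loc}(\Omega_T)$.
\end{theorem}

\begin{proof}
Since $-u$ is in the class, it suffices to treat the sign $+$. We omit the
centers from the notation. We claim that there is $K>0$, depending only on the
data, such that for every $E\ge0$
\begin{equation}\label{halving}
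\fint_{Q_r}(u-k)_+^2\,d\nu\le E^2
\quad\Longrightarrow\quad
\fint_{Q_{r/4}}(u-k-KE)_+^2\,d\nu\le\frac{E^2}4.
\end{equation}
Let $w=(u-k)_+$ and $0<\e\le1/(4\Lambda)$. Lemma~\ref{means} on $B_{r/4}$,
integrated in time, and the gradient bound in \eqref{E1} give
\[
\fint_{Q_{r/4}}|w-A_{\e r}w|^2\,d\nu
\le\frac{C\e^2r^2}{\nu(Q_{r/4})}\int_{Q_{r/2}}g_w^2\,d\nu\le C\e^2E^2.
\]
Fix $\e$ so that $C\e^2\le1/4$. For $(y,t')\in Q_{r/4}$, the supremum bound in
\eqref{E1} and \eqref{doubling} give
\[
\big(A_{\e r}w(y,t')\big)^2
\le\frac1{\mu(B_{\e r}(y))}\int_{B_{r/2}}w^2(\cdot,t')\,d\mu\le K^2E^2,
\]
where $K^2=8\gamma c_d^2\e^{-N}$. Therefore
$(u-k-KE)_+\le|w-A_{\e r}w|$ in $Q_{r/4}$, which proves \eqref{halving}.

Now let $E^2=\fint_{Q_r}(u-k)_+^2\,d\nu$ and apply \eqref{halving} repeatedly.
Each application halves $E$, so the level rises by at most $2KE$ in total.
Thus
\[
\fint_{Q_{4^{-j}r}}(u-k-2KE)_+^2\,d\nu\le4^{-j}E^2,\qquad j=1,2,\dots
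\]
As $z$ is a Lebesgue point, $u(z)\le k+2KE$. This is \eqref{sup}. Local
boundedness follows from \eqref{sup} with $k=0$ and \eqref{doubling}.
\end{proof}

\section{Parabolic De Giorgi classes and the Harnack inequality}
\label{secHarnack}

We begin with the expansion of positivity.

\begin{prop}\label{expansion}
There is $\delta\in(0,1/2)$, depending only on the data, and for each
$\theta_0\in(0,\delta]$ there is $\lambda\in(0,1)$, depending only on the data
and $\theta_0$, with the following property. Let $\theta_0\le\theta\le\delta$
and $h\ge0$, and let $u\in DG(\Omega,T,\gamma)$ be nonnegative almost
everywhere in an admissible cylinder
$B_{4\Lambda r}(y)\times(s,s+\theta r^2]$. If
\[
\mu(\{x\in B_r(y):u(x,s)\ge h\})\ge c_d^{-1}\mu(B_r(y)),
\]
then $u\ge\lambda h$ at every Lebesgue point in
$B_r(y)\times(s+\theta r^2/2,\,s+\theta r^2]$.
\end{prop}

\begin{proof}
The case $h=0$ is trivial, so we may assume $h=1$. All balls are centered at
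$y$. Put $\ell=\lceil4c_d^2\rceil$ and $\delta=1/(\gamma\ell^3)$. For an
integer $n$ to be chosen, let
\[
w_j=(1-2^ju)_+=2^j(u-2^{-j})_-,\qquad v=\frac1n\sum_{j=1}^nw_j^2,\qquad
\bar v(t)=\fint_{B_{2r}}v(\cdot,t)\,d\mu.
\]
By continuity in time, $u(\cdot,t)\ge0$ almost everywhere in $B_{4\Lambda r}$
for each $t\in[s,s+\theta r^2]$. There $w_j$ and $v$ take values in $[0,1]$.

\smallskip
{\it Step 1. The means of $v$ stay away from $1$.}
Divide $B_{2r}\setminus B_r$ into $\ell$ concentric annuli of width $r/\ell$.
One of them, say $B''\setminus B'$, has measure at most $\mu(B_{2r})/\ell$. By
hypothesis, $v(\cdot,s)$ vanishes on a subset of $B_r$ of measure at least
$c_d^{-2}\mu(B_{2r})\ge4\mu(B_{2r})/\ell$. Apply \eqref{E2} to $w_j$ on the
balls $B'\subset B''$ and average over $j$. For $s<t\le s+\theta r^2$ this
gives
\begin{align*}
\int_{B'}v(\cdot,t)\,d\mu
&\le\mu(B'')-\frac4\ell\mu(B_{2r})+\gamma\ell^2\delta\,\mu(B_{2r})\\
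&\le\mu(B')-\frac2\ell\mu(B_{2r}).
\end{align*}
Since $v\le1$ on $B_{2r}\setminus B'$, we obtain
\begin{equation}\label{mean}
\bar v(t)\le1-\frac2\ell,\qquad s<t\le s+\theta r^2.
\end{equation}

\smallskip
{\it Step 2. The function $v$ is close to its means.}
By \eqref{rules}, $g_{w_j}=2^jg_u\chi_{\{u<2^{-j}\}}$. At a given point, the
nonzero terms of this sequence form a geometric progression of ratio $2$, so
their sum is at most twice the largest of them. Hence
\[
g_v\le\frac2n\sum_{j=1}^ng_{w_j}\le\frac4n\max_{1\le j\le n}g_{w_j},
\qquad\text{and so}\qquad
g_v^2\le\frac{16}{n^2}\sum_{j=1}^ng_{w_j}^2.
\]
Let $I=(s+\theta r^2/4,\,s+\theta r^2]$ and $D=B_{2r}\times I$. Estimate
\eqref{E1} with $R=4\Lambda r$ shows that
$\int_I\fint_{B_{2\Lambda r}}g_{w_j}^2\,d\mu\,dt\le8\gamma c_d$ for every $j$.
By \eqref{poincare} and the Cauchy--Schwarz inequality in time,
\begin{equation}\label{deviation}
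\fint_D|v-\bar v|\,d\nu
\le2C_Pr\Big(\frac{128\gamma c_d}{n|I|}\Big)^{1/2}\le\frac C{\sqrt{\theta n}}.
\end{equation}

\smallskip
{\it Step 3. The pointwise bound.}
Let $k=2^{-n}/(2\ell)$. Where $u<k$ we have $w_j\ge1-1/(2\ell)$ for all
$j\le n$. Then $v\ge1-1/\ell$, and $v-\bar v\ge1/\ell$ by \eqref{mean}. Since
$u\ge0$, it follows that
\[
(u-k)_-^2\le k^2\ell\,|v-\bar v|\qquad\text{almost everywhere in }D.
\]
Let $z$ be a Lebesgue point as in the statement. The cylinder
$Q=Q_{\sqrt\theta r/2}(z)$ lies in $D$, and $\nu(D)\le C\theta^{-N/2}\nu(Q)$ by
\eqref{doubling}. Theorem~\ref{bounded} and \eqref{deviation} now give
\[
(u(z)-k)_-^2\le C\theta_0^{-(N+1)/2}n^{-1/2}k^2.
\]
Choose $n$, depending only on the data and $\theta_0$, so that the right-hand
side is at most $k^2/4$. Then $u(z)\ge k/2$, and we take $\lambda=k/2$.
\end{proof}

H\"older continuity follows at once.

\begin{prop}\label{holder}
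There is $\beta\in(0,1)$, depending only on the data, such that
\begin{equation}\label{osc}
\essosc_{U_{\e R}(z)}u\le2\e^\beta\essosc_{U_R(z)}u
\end{equation}
whenever $u\in DG(\Omega,T,\gamma)$, $U_R(z)\Subset\Omega_T$ and $0<\e\le1$.
\end{prop}

\begin{proof}
Let $z=(y,t)$, $r=R/(4\Lambda)$ and $s=t-3\delta r^2/4$. The essential infimum
$m$ and supremum $M$ of $u$ in $U_R(z)$ are finite by Theorem~\ref{bounded}. At
time $s$, one of the functions $u-m$ and $M-u$ is at least $(M-m)/2$ on at
least half of $B_r(y)$. Proposition~\ref{expansion} with
$\theta=\theta_0=\delta$ shows that this function is at least $\lambda(M-m)/2$
almost everywhere in $U_{\eta R}(z)$, where $\eta=\sqrt\delta/(8\Lambda)$. Thus
\[
\essosc_{U_{\eta R}(z)}u\le(1-\lambda/2)\essosc_{U_R(z)}u.
\]
Iteration gives \eqref{osc}, with $\beta$ defined by $\eta^\beta=1-\lambda/2$.
\end{proof}

By \eqref{osc}, the restriction of $u$ to its Lebesgue points extends to a
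function $\tilde u$ on $\Omega_T$ that is locally $\beta$-H\"older continuous
for $d_*$. Both $u$ and $\tilde u$ are continuous in time with values in
$L^2_{\rm loc}(\Omega)$, so they agree $\mu$-almost everywhere at
\emph{every} time in $(0,T)$. Replacing $u$ by $\tilde u$ therefore changes
neither side of \eqref{H} below. From now on $u$ is continuous, and every point
is a Lebesgue point.

We can now prove the theorem of \cite{KMMP}.

\begin{theorem}[Parabolic Harnack inequality]\label{harnack}
For every $c_2\in(0,1]$ there is $c_1>0$, depending only on $c_2$ and the data,
with the following property. If $u\in DG(\Omega,T,\gamma)$ is nonnegative,
$(x_0,t_0)$ is a Lebesgue point of $u$ and
$B_{5\Lambda\rho}(x_0)\times(t_0-\rho^2,t_0+5\rho^2)\subset\Omega_T$, then
\begin{equation}\label{H}
u(x_0,t_0)\le c_1\essinf_{B_\rho(x_0)}u(\cdot,t_0+c_2\rho^2).
\end{equation}
Moreover, every $u\in DG(\Omega,T,\gamma)$ is locally H\"older continuous, with
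an exponent depending only on the data, and satisfies the strong maximum
principle: if $\Omega$ is connected and $u$ attains its maximum or minimum over
$\Omega\times(0,t_0]$ at $(x_0,t_0)\in\Omega_T$, then $u$ is constant in
$\Omega\times(0,t_0]$.
\end{theorem}

\begin{proof}
H\"older continuity has already been proved. For \eqref{H}, let
$z_0=(x_0,t_0)$. We may assume $u(z_0)>0$. Put
\[
t_1=t_0+c_2\rho^2,\qquad a=\frac{\sqrt{c_2}\,\rho}6,\qquad R=\frac{7\rho}6,
\qquad q=\sqrt{1-\delta}\in\Big(\frac12,1\Big).
\]
Let $\lambda$ be given by Proposition~\ref{expansion} for
$\theta_0=c_2\delta/2$. Define $\xi>0$ and $\e\in(0,1/2)$ by
\[
q^\xi=\lambda,\qquad(2\e)^\beta=2^{-\xi-2}.
\]
The numbers $q,\lambda,\xi,\e$ depend only on $c_2$ and the data.

\smallskip
{\it Step 1. A small cylinder on which $u$ is large.}
Let $z_1=(y,s)$ maximize $(a-d_*(z,z_0))^\xi u(z)$ over the compact set
$\{z:d_*(z,z_0)\le a\}$. Put $b=a-d_*(z_1,z_0)>0$ and $M=u(z_1)$. Maximality
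gives
\[
b^\xi M\ge a^\xi u(z_0)\qquad\text{and}\qquad
0\le u\le2^\xi M\quad\text{in }U_{b/2}(z_1).
\]
By \eqref{osc}, the oscillation of $u$ in $U_{\e b}(z_1)$ is at most
$2(2\e)^\beta2^\xi M=M/2$. Hence
\begin{equation}\label{seed}
u\ge M/2\qquad\text{in }U_{\e b}(z_1).
\end{equation}

\smallskip
{\it Step 2. Expansion along a paraboloid.}
Define $\kappa$ by $s+\kappa R^2=t_1$. Since $|s-t_0|\le c_2\rho^2/36$, we have
$c_2/2\le\kappa<1$. Let
\[
m(r)=\inf_{B_r(y)}u(\cdot,s+\kappa r^2),\qquad0<r\le R.
\]
At time $s+\kappa q^2r^2$ we have $u\ge m(qr)$ on $B_{r/2}(y)$, whose measure
is at least $c_d^{-1}\mu(B_r(y))$. We apply Proposition~\ref{expansion} from
this time, with $\theta=\kappa(1-q^2)=\kappa\delta\in[\theta_0,\delta]$. The
cylinder involved is admissible, because it lies in
\[
B_{4\Lambda R}(y)\times[s,t_1]\subset
B_{29\Lambda\rho/6}(x_0)\times[s,t_1]\Subset\Omega_T
\]
and $t_1-s<2\rho^2<T/2$. The conclusion is
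\[
m(r)\ge q^\xi m(qr),\qquad0<r\le R.
\]

Choose $j\ge1$ with $q\e b<q^jR\le\e b$. Then $m(q^jR)\ge M/2$ by \eqref{seed}.
As $B_\rho(x_0)\subset B_R(y)$, we obtain
\[
\inf_{B_\rho(x_0)}u(\cdot,t_1)\ge m(R)\ge q^{j\xi}\frac M2
\ge\frac12\Big(\frac{q\e}R\Big)^\xi b^\xi M
\ge\frac12\Big(\frac{q\e\sqrt{c_2}}7\Big)^\xi u(z_0).
\]
This proves \eqref{H}. Note that $u\ge0$ was used only up to time $t_1$.

\smallskip
{\it Step 3. The strong maximum principle.}
After replacing $u$ by $\pm(u-u(x_0,t_0))$, we have $u\ge0$ in
$\Omega\times(0,t_0]$ and $u(x_0,t_0)=0$. If $u$ is not identically zero there,
then by continuity $u(x,s)>0$ for some $x\in\Omega$ and $s\in(0,t_0)$. Let
\[
G=\{y\in\Omega:u(y,t)>0\text{ for all }t\in(s,t_0]\}.
\]
For $y\in\Omega$ take $\rho>0$ with
$B_{5\Lambda\rho}(y)\times(s-\rho^2,t_0+5\rho^2)\subset\Omega_T$; this can be
done locally uniformly in $y$. Suppose $s\le t'<t\le t_0$ and $t-t'\le\rho^2$.
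By Step~2 with $c_2=(t-t')/\rho^2$, if $u(y,t')>0$, then $u(\cdot,t)>0$ in
$B_\rho(y)$. It follows that $x\in G$, and that $B_\rho(y)\subset G$ whenever
$y\in G$. Thus $G$ is nonempty, open and closed in $\Omega$. Hence $G=\Omega$,
which contradicts $u(x_0,t_0)=0$.
\end{proof}

\begin{remark}
The arXiv version of \cite[Theorem~5.7]{KMMP} prints the H\"older exponent as
$-\log_2\frac{1-\gamma}\gamma$. This expression is undefined for $\gamma\ge1$,
so $\gamma$ cannot be the constant of the class there. We have read the
assertion as giving an exponent determined by the data, which is what
Proposition~\ref{holder} provides.
\end{remark}

\end{document}
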